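\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bQ{\mathbb Q}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bL{\mathbb L}
\def\bP{\mathbb P}
\def\bT{\mathbb T}
\def\Gm{\mathbb G_m}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\PV{\mathrm{PV}}
\def\divi{\mathrm{div}}
\def\ord{\mathrm{ord}}
\def\Aut{\mathrm{Aut}}
\def\lk{\overline\kappa}
\def\ol{\overline}
\def\wt{\widetilde}
\def\be{\begin{equation}}
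\def\ee{\end{equation}}

\begin{document}

\title[Motivic principal value integrals]{Motivic principal value integrals for varieties proper over a semi-abelian variety, and for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Denef-Jacobs-Veys conjecture predicts that the motivic principal value integral of a multivalued top-form is zero if the associated local system has no cohomology. Budur, Shi and Zuo proved it for hyperplane arrangements. We prove it whenever the complement of the divisor is proper over a semi-abelian variety. We also prove its version with non-integral exponents for all surfaces and for all varieties of non-negative Kodaira dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

\subsection{}
Fix a connected complex projective manifold $X$ of dimension $n\ge1$ and a multivalued rational $n$-form $\omega$ on it. By this we mean a formal $q$-th root of a non-zero rational section $\omega^q$ of $K_X^{\otimes q}$. Let $D=\sum_{i\in S}E_i$ be a simple normal crossings (snc) divisor containing the support of $\divi(\omega)$, and write
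$$\textstyle \divi(\omega)=\sum_{i\in S}(a_i-1)E_i,\qquad U=X\setminus D.$$
We assume throughout that all $a_i\ne0$, while $a_i=1$ is allowed. The branches of $\omega$ span a rank one local system $\cL$ on $U$ with finite monodromy. Veys \cite{Vey07} attaches to $\omega$ the {\it motivic principal value integral}
\be\label{eqPV}\textstyle
\PV\int_X\omega=\bL^{-n}\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{\bL-1}{\bL^{a_i}-1}.
\ee
Here $E_I=\cap_{i\in I}E_i$, $E_I^\circ=E_I\setminus\cup_{j\notin I}E_j$, and $\bL$ is the class of the affine line in the Grothendieck ring of varieties. Residues of motivic zeta functions are integrals of this type, which links the following statement to the monodromy conjecture.

\begin{conj}\label{conj}
If $H^*(U,\cL)=0$, then $\PV\int_X\omega=0$.
\end{conj}

When $D$ is the support of $\divi(\omega)$, this is the conjecture of Denef-Jacobs \cite{DJ98} and Veys \cite{Vey06}. They add that one may have to assume that all $a_i\notin\bZ$. Allowing $a_i=1$ gives the conjecture of Budur-Shi-Zuo \cite[Conjecture 1.7]{BSZ24}, written on a good log resolution.

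Veys \cite{Vey06} proved the vanishing when $X$ is a rational surface and $D$ is connected, assuming only $\chi(U)\le0$. Budur, Shi and Zuo \cite[Theorems 1.2 and 1.8]{BSZ24} proved the conjecture for log resolutions of hyperplane arrangements in $\bP^n$, by a computation with chains of edges. Our main result requires no combinatorial structure, puts no further condition on the $a_i$, and uses only one cohomology group.

\begin{theorem}\label{thmMain}
Suppose that $U$ admits a proper morphism to a semi-abelian variety. If $H^n(U,\cL)=0$, then $\PV\int_X\omega=0$.
\end{theorem}

The hypothesis says that the quasi-Albanese map of $U$ is proper. Its fibers may have any dimension. It holds for every smooth very affine variety, that is, closed subvariety of a torus. Examples are the complements of essential hyperplane arrangements and of arbitrary hypersurfaces in a torus. The compactification $X$ is arbitrary. This matters, since (\ref{eqPV}) is not a birational invariant, see \cite{Vey07} and \cite[2.4]{Vey06}.

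For very affine varieties there is a generic converse.

\begin{cor}\label{corVA}
Suppose that there is a finite morphism $(x_1,\ldots,x_r):U\to\Gm^r$.
\begin{enumerate}[(a)]
\item If $\chi(U)=0$, then $\PV\int_X\omega=0$.
\item If $\chi(U)\ne0$, then $\PV\int_Xx_1^{s_1}\cdots x_r^{s_r}\omega$ is defined and non-zero for all $s\in\bQ^r$ outside finitely many affine hyperplanes.
\end{enumerate}
\end{cor}

Non-essential arrangements fall under a different general statement.

\begin{theorem}\label{thmGm}
Suppose that $\Gm$ acts on $X$ and that $\lambda^*\omega^q=\lambda^{qw}\omega^q$ for all $\lambda\in\Gm$, with $w\ne0$. Then $\PV\int_X\omega=0$.
\end{theorem}

These results contain \cite[Theorems 1.2 and 1.4]{BSZ24}, see Remark \ref{rmkArr}.

\subsection{}
The next two theorems need no map to a semi-abelian variety. Let $D^+$, respectively $D^-$, be the union of the $E_i$ for which $a_i$ is a positive, respectively negative, integer. Consider the condition
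\be\label{eqR}
D^+\cap D^-=\emptyset.
\ee
It holds in particular in the version of the conjecture with all $a_i\notin\bZ$.

\begin{theorem}\label{thmSurf}
Conjecture \ref{conj} holds if $n=2$ and (\ref{eqR}) is satisfied.
\end{theorem}

In contrast with \cite{Vey06}, the surface need not be rational and $D$ need not be connected.

\begin{theorem}\label{thmEff}
Suppose that $K_X+(1-\varepsilon)D$ is $\bQ$-linearly equivalent to an effective divisor for some rational $\varepsilon>0$. This is so if $\kappa(X)\ge0$, or if $U$ is of log general type. If (\ref{eqR}) is satisfied, then $H^*(U,\cL)\neq0$. In particular Conjecture \ref{conj} holds.
\end{theorem}

We do not prove Conjecture \ref{conj} outside these cases. In particular, we were not able to remove (\ref{eqR}) from Theorem \ref{thmSurf}.

The common tool is a criterion for $\omega$ to have a non-zero cohomology class, Proposition \ref{propNV}. Such statements go back to Deligne-Mostow \cite{DM86} for $\bP^1$, and to Esnault-Viehweg \cite{EV87} in higher dimension under a positivity assumption on $K_X+D$. Budur, Shi and Zuo \cite{BSZ26} recently obtained one for divisors on log canonical modifications, from logarithmic Akizuki-Nakano vanishing. The log general type case of Theorem \ref{thmEff} should therefore be regarded as essentially known. Our criterion needs positivity only on the base of a fibration.

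Section \ref{secPre} collects preliminaries. Theorem \ref{thmGm} is proved in Section \ref{secGm} and Theorem \ref{thmEff} in Section \ref{secNV}. Section \ref{secAlb} contains the proofs of Theorem \ref{thmMain} and Corollary \ref{corVA}, and Section \ref{secSurf} that of Theorem \ref{thmSurf}.

{\it Notation.} We put $P:=\divi(\omega)+D=\sum_ia_iE_i$, so that $P\sim_\bQ K_X+D$. For a prime divisor $E$ on a birational model of $X$ we put $a_E:=1+\ord_E\,\omega$.

\section{Preliminaries}\label{secPre}

\subsection{Principal value integrals with parameters}
Let $\cM$ be the ring obtained from $K_0(Var_\bC)$ by adjoining $\bL^{\pm1/q}$ and inverting $\bL^a-1$ for $0\neq a\in\frac1q\bZ$. It contains (\ref{eqPV}). Fix $r\ge0$. A {\it label} is a non-zero element $b=(a,v)$ of $\frac1q\bZ\oplus\bZ^r$, and we identify $a$ with $(a,0)$. Put $\bL^b=\bL^aT^v\in\cM[T_1^{\pm1},\ldots,T_r^{\pm1}]$. Then $\bL^b-1$ is not a zero divisor, so $\psi(b):=(\bL-1)/(\bL^b-1)$ is defined in the total ring of fractions. We have
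\be\label{eqPsi}
\psi(1)=1,\qquad \bL-1+\psi(b)=\bL^b\psi(b)=-\psi(-b).
\ee
For a smooth projective variety $X$ with an snc divisor whose components $E_i$ carry labels $b_i$, set
\be\label{eqZ}\textstyle
\cZ(X):=\sum_I[E_I^\circ]\prod_{i\in I}\psi(b_i)=\sum_I[E_I]\prod_{i\in I}(\psi(b_i)-1).
\ee
For $b_i=a_i$ this is $\bL^n\,\PV\int_X\omega$. The following is standard, cf. \cite{Vey07}.

\begin{lemma}\label{lemBl}
The element $\cZ(X)$ does not change if one adds a component with label $1$. Nor does it change if one blows up a smooth irreducible center $C$ having normal crossings with the divisor, and gives the exceptional divisor the label $b_0=\mathrm{codim}\,C+\sum_{E_i\supset C}(b_i-1)$, provided $b_0\ne0$.
\end{lemma}
\begin{proof}
The first claim is clear. Zariski locally on $C$, the exceptional divisor is a product with $\bP^{c-1}$, where $c=\mathrm{codim}\,C$, and the $E_i\supset C$ cut out coordinate hyperplanes. Label the other coordinate hyperplanes by $1$. The $c$ labels $b_k$ add up to $b_0$. By (\ref{eqPsi}) the fiber contributes
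$$\textstyle\frac{\psi(b_0)}{\bL-1}\bigl(\prod_k(\bL-1+\psi(b_k))-\prod_k\psi(b_k)\bigr)=\prod_k\psi(b_k),$$
which is the contribution of the point below it.
\end{proof}

\subsection{The class of the form}
The line bundle $\cN=\cO_X(-K_X-D)$ has a unique connection $\nabla$ with logarithmic poles along $D$ for which the branches of $\omega^{-1}$ are horizontal. Its residue along $E_i$ is $a_i$, and its local system is $\cL^\vee\simeq\ol\cL$. Let
$$\cK=(\Omega_X^\bullet(\log D)\otimes\cN,\nabla).$$
Then $\cK^n=\cO_X$, and $\cK^{n-1}$ is the sheaf of vector fields tangent to $D$. The last differential sends $\xi$ to its divergence $(\mathrm{Lie}_\xi\,\omega)/\omega$. The section $1=\omega\otimes\omega^{-1}$ of $\cK^n$ defines a class
$$c(\omega)\in\mathbb H^n(X,\cK).$$
Any $\theta\in H^0(X,\Omega^1_X(\log D))$ is closed. Replacing $\nabla$ by $\nabla+\theta$ gives a complex $\cK_\theta$ and a class $c_\theta(\omega)$.

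We recall the comparison theorem, see \cite[II.3]{Del70} and \cite{EV86}. Let $j:U\to X$ be the inclusion. Let $\cC$ be the analytic de Rham complex of a line bundle with an integrable logarithmic connection, and $\cV$ its local system. There are natural morphisms
\be\label{eqComp}
j_!\cV\to\cC\to Rj_*\cV.
\ee
The first is a quasi-isomorphism away from the components with residue in $\bZ_{\le0}$. The second is one away from the components with residue in $\bZ_{>0}$.

\begin{lemma}\label{lemR}
If (\ref{eqR}) holds and $H^*(U,\cL)=0$, then $\mathbb H^*(X,\cK)=0$. In particular $c(\omega)=0$.
\end{lemma}
\begin{proof}
By complex conjugation and Poincar\'e duality, $H^*(U,\cL^\vee)=H_c^*(U,\cL^\vee)=0$. So $(Rj_*\cL^\vee)|_D$ has no hypercohomology. It is supported on the disjoint union of $D^+$ and $D^-$, and splits accordingly. By (\ref{eqComp}), the summand on $D^-$ is $\cK|_D$. Hence $\mathbb H^*(D,\cK|_D)=0$, and $\mathbb H^*(X,\cK)=H^*_c(U,\cL^\vee)=0$.
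\end{proof}

\subsection{Maps to semi-abelian varieties}\label{subsG}
Let $G$ be an extension of an abelian variety $G_0$ by $\Gm^r$, and let $f:U\to G$ be a morphism. On any smooth projective model of $X$, the induced map to $G_0$ is regular. Since $G\to G_0$ is Zariski locally trivial, $f$ is given near each point by this map and by rational functions $x_1,\ldots,x_r$, unique up to units. For a prime divisor $E$ on the model put
$$v_E:=(\ord_Ex_1,\ldots,\ord_Ex_r)\in\bZ^r.$$

\begin{lemma}\label{lemLab}
If $f$ is proper, then $v_{E_i}\ne0$ for all $i\in S$, and $(a_E,v_E)\ne0$ for every $E$ on every model.
\end{lemma}
\begin{proof}
If $v_E=0$, then $f$ is regular at the generic point of $E$. By the valuative criterion, $E$ has a center on $U$. So $E$ is none of the $E_i$. Moreover $a_E\ge1$, because $\omega$ is regular on the smooth variety $U$.
\end{proof}

\subsection{Logarithmic Kodaira dimension}
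For a smooth quasi-projective variety $V$, let $\lk(V)$ and $\lk_\sigma(V)$ be the Iitaka dimension and Nakayama's numerical dimension of the log canonical divisor of an snc compactification. Both are unchanged by proper birational morphisms and by finite \'etale covers, and $\lk\le\lk_\sigma$. We call $V$ {\it abundant} if they are equal. We use three theorems.

\begin{enumerate}
\item[(I)] (Iitaka \cite[Chapters 10 and 11]{Iit82}.) If $\lk(V)\ge0$, a sufficiently divisible multiple of the log canonical divisor defines, on a proper modification of $V$, a fibration whose very general fibers have $\lk=0$.
\item[(K)] (Kawamata \cite{Kaw81}, see also \cite[Theorem 1.2]{Fuj24}.) If $\lk(V)=0$, the quasi-Albanese map of $V$ is dominant. So the image of any morphism from $V$ to a semi-abelian variety is dense in a translate of a semi-abelian subvariety.
\item[(H)] (Hashizume \cite[Theorem 1.2]{Has20}.) If $V\to V'$ is a dominant morphism of smooth varieties whose very general fiber $W$ is irreducible and abundant, then $\lk(V)\ge\lk(W)+\lk(V')$.
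\end{enumerate}

\begin{rmk}\label{rmkH}
Let $V\to G$ be a morphism to a semi-abelian variety. Suppose that the components $W$ of its very general non-empty fibers are abundant. Then $\lk(V)\ge\lk(W)$. Indeed, let $V'$ be a resolution of the normalization in $\bC(V)$ of the closure of the image. It is generically finite over its image in $G$, so some invariant form on $G$ pulls back to a non-zero logarithmic top-form. Thus $\lk(V')\ge0$, and (H) applies to a proper modification of $V$.
\end{rmk}

\section{Torus actions}\label{secGm}

The proof below transposes to the Grothendieck ring the transfer argument of Bott-Taubes \cite{BT89} for the rigidity of elliptic genera. For the vanishing of elliptic genera of toric Calabi-Yau pairs, see \cite{Wae08}.

\begin{proof}[Proof of Theorem \ref{thmGm}]
We may take $D$ to be the support of $\divi(\omega)$, so that each $E_i$ is invariant. We use the labels $a_i$.

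Let $F$ be a component of the fixed locus. At a point of $F$, choose coordinates that diagonalize the action and in which the $E_i$ are coordinate hyperplanes. Each direction $k$ normal to $F$ has a weight $w_k\neq0$. Put $\alpha_k=a_i$ if its coordinate hyperplane is $E_i$, and $\alpha_k=1$ if that hyperplane is not in $D$. The pairs $(w_k,\alpha_k)$ depend only on $F$. Since $\omega$ is locally a unit times a monomial form,
\be\label{eqW}\textstyle\sum_k\alpha_kw_k=w.\ee
The $E_i$ not containing $F$ cut out a labelled snc divisor on $F$. Put $\gamma_F=\cZ(F)\prod_k\psi(\alpha_k)$.

By the Bia\l ynicki-Birula decomposition \cite{BB73}, $[E_I]=\sum_F[F\cap E_I]\,\bL^{n(F,I)}$. Here $n(F,I)$ counts the directions with $w_k>0$ that are not normal to an $E_i$ with $i\in I$. Insert this in the second sum in (\ref{eqZ}). A direction with $w_k>0$ contributes the factor $\bL+\psi(\alpha_k)-1=\bL^{\alpha_k}\psi(\alpha_k)$, and one with $w_k<0$ contributes $\psi(\alpha_k)$. Doing the same for the inverse action, we get
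\be\label{eqBB}\textstyle
\cZ(X)=\sum_F\gamma_F\,\bL^{\sum_{w_k>0}\alpha_k}=\sum_F\gamma_F\,\bL^{\sum_{w_k<0}\alpha_k}.
\ee

For irrational $t$ define
$$\textstyle\Phi(t)=\sum_F\gamma_F\,\bL^{\sum_k\alpha_k\lceil tw_k\rceil}.$$
Then $\Phi(t)=\cZ(X)$ for small $t>0$ by (\ref{eqBB}), and $\Phi(t+1)=\bL^w\Phi(t)$ by (\ref{eqW}). Since $\bL^w-1$ is invertible, it is enough to show that $\Phi$ is constant.

The function $\Phi$ can jump only on a discrete set of rational numbers. Let $t_0$ be one of them, with denominator $m$. Each $F$ lies in a unique component $Y$ of the fixed locus of $\mu_m\subset\Gm$. This $Y$ is smooth, projective and $\Gm$-invariant, and its normal directions are those with $m\nmid w_k$. For these directions the pairs $(w_k\bmod m,\alpha_k)$ are constant along $Y$. By (\ref{eqW}), the number
$$\textstyle e_Y:=\sum_k\alpha_k\lceil t_0w_k\rceil=t_0w+\sum_{m\nmid w_k}\alpha_k(\lceil t_0w_k\rceil-t_0w_k)$$
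therefore depends only on $Y$, and not on $F\subset Y$.

For $t$ slightly larger than $t_0$, the exponent of $\bL$ in the term of $F$ is $e_Y+\sum_{m\mid w_k,\,w_k>0}\alpha_k$. For $t$ slightly smaller it is $e_Y+\sum_{m\mid w_k,\,w_k<0}\alpha_k$. Apply (\ref{eqBB}) to $Y$, with the divisors $E_i\cap Y$ for $E_i\not\supset Y$. On both sides of $t_0$, the terms with $F\subset Y$ add up to $\bL^{e_Y}\cZ(Y)\prod_{E_i\supset Y}\psi(a_i)$. So there is no jump.
\end{proof}

\section{Non-vanishing of the class}\label{secNV}

\subsection{A criterion}
Given a surjective morphism to $Y$, call a prime divisor {\it horizontal} if it dominates $Y$.

\begin{prop}\label{propNV}
Let $p:Z\to X$ and $g:Z\to Y$ be surjective morphisms of projective varieties, with $Z$ smooth, $Y$ normal and $p$ generically finite. Let $\theta\in H^0(X,\Omega_X^1(\log D))$. Assume:
\begin{enumerate}
\item $p^*P\ge g^*A$ for an ample $\bQ$-Cartier $\bQ$-divisor $A$ on $Y$, with $A=0$ if $Y$ is a point;
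\item the horizontal components of $p^{-1}(D)$ have positive coefficients in $p^*P$;
\item $p^*\theta$ has no horizontal pole and restricts to zero on the general fibers of $g$.
\end{enumerate}
Then $c_\theta(\omega)\ne0$.
\end{prop}

\begin{proof}
The assumptions persist if we replace $Z$ by a smooth generically finite cover and $Y$ by the Stein factorization. So we may assume that $p^*\omega$ is single-valued and that $g$ has connected fibers. Then $p^*P$ is an integral divisor, and pairing with $p^*\omega$ identifies $p^*(\cN,\nabla)$ with $(\cO_Z(-p^*P),d)$.

Suppose $\dim Y>0$. Choose an effective ample Cartier divisor $B$ on $Y$ containing the support of $A$, the singular locus of $Y$, the critical values of $g$, and the images of the non-horizontal components of $p^{-1}(D)$. Blowing up $Z$ over $B$, we make $g^{-1}(B)$ snc. Take a small rational $\delta>0$, a large and divisible $m$, and a general $H\in|m(A-\delta B)|$. Put $A'=\delta B+\frac1mH$ and write $m(A'-A)=\divi(h)$. By Bertini, $\Delta=g^{-1}(B\cup H)$ is snc and $g^*H$ is reduced. So $g^*A'$ has a small positive coefficient along every component of $\Delta$. The variety $Y^\circ=Y\setminus(B\cup H)$ is smooth and affine, and $Z^\circ=Z\setminus\Delta$ is smooth and projective over it. If $Y$ is a point, put $\Delta=\emptyset$.

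For a logarithmic $1$-form $\vartheta$ on $(Z,\Delta)$ let
$$\cC_\vartheta=\bigl(\Omega_Z^\bullet(\log\Delta)(-\lceil g^*A\rceil),\,d+\vartheta\bigr).$$
Pull-back of forms gives a morphism of complexes $\cK_\theta\to p_*\cC_{p^*\theta}$. It suffices to check this at the generic points of divisors of $Z$. Along $\Delta$ it follows from $p^*P\ge\lceil g^*A\rceil$. Along a horizontal component of $p^{-1}(D)$, the logarithmic pole is cancelled by (2). This morphism sends $c_\theta(\omega)$ to the class of the non-zero global top-form $p^*\omega$. So it is enough to show that the Hodge-de Rham spectral sequence of $\cC_{p^*\theta}$ degenerates at $E_1$. If $Y$ is a point, then $\theta=0$ and this is classical. Assume from now on that $\dim Y>0$.

The total dimension $e$ of the $E_1$-page of $\cC_\vartheta$ does not depend on $\vartheta$. Degeneration means that $\dim\mathbb H^*(Z,\cC_\vartheta)\ge e$.

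Call $\vartheta$ {\it clean} if it restricts to zero on the fibers of $Z^\circ\to Y^\circ$ and no residue of the connection of $\cC_\vartheta$ is an integer. The local system is then $g^*\cV$, with $\cV$ of rank one on $Y^\circ$. By (\ref{eqComp}) the maps
$$H_c^*(Z^\circ,g^*\cV)\to\mathbb H^*(Z,\cC_\vartheta)\to H^*(Z^\circ,g^*\cV)$$
are isomorphisms. By \cite{Del68}, $Rg_*g^*\cV$ is the direct sum of the $(R^jg_*\bC\otimes\cV)[-j]$. Hence $H_c^*=H^*$ for each of these local systems. As $Y^\circ$ is smooth and affine, their cohomology lies in degree $\dim Y$ only. Thus, with $F$ a general fiber,
\be\label{eqCount}
\dim\mathbb H^*(Z,\cC_\vartheta)=|\chi(Y^\circ)|\cdot\dim H^*(F,\bC)\quad\text{for every clean }\vartheta.
\ee

Let $\vartheta_0=\frac1mg^*d\log h$. The residues of $\cC_{\vartheta_0}$ are the coefficients of $\lceil g^*A\rceil-g^*A+g^*A'$, which lie in $(0,1)$. So $\vartheta_0$ is clean, and $\cC_{\vartheta_0}$ is the de Rham complex of the canonical extension of a local system with finite monodromy. Its spectral sequence degenerates by \cite[Theorem 3.2]{EV92}. Hence the number (\ref{eqCount}) equals $e$.

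The residues of the form $\vartheta_0$ itself are the coefficients of $g^*(A'-A)$. They are non-zero along all components of $\Delta$, because $\delta$ is small. So $p^*\theta+t\vartheta_0$ is clean for all but countably many $t\in\bC$, and for these $t$ the hypercohomology has dimension $e$. By upper semicontinuity in $t$, it has dimension at least $e$ for $t=0$.
\end{proof}

\subsection{Two applications}

\begin{cor}\label{corEff}
If $K_X+(1-\varepsilon)D$ is $\bQ$-linearly equivalent to an effective divisor for some rational $\varepsilon>0$, then $c(\omega)\ne0$.
\end{cor}
\begin{proof}
There are a rational function $u$ and $m>0$ with $P-\varepsilon D+\frac1m\divi(u)\ge0$. If $u$ is constant, all $a_i>0$, and Proposition \ref{propNV} applies with $Y$ a point. Otherwise resolve $u$ by a birational $p:Z\to X$ to a morphism $g:Z\to\bP^1$. Then
$$\textstyle p^*P\ge\varepsilon\,p^*D+\frac1mg^*([\infty]-[0]),$$
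which gives assumption (2). Since $u$ is regular on $U$, we have $\varepsilon\,p^*D\ge\delta\,g^*[\infty]$ for some rational $\delta>0$. So (1) holds with $A=\delta[\infty]+\frac1m([\infty]-[0])$. Take $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEff}]
Combine Corollary \ref{corEff} with Lemma \ref{lemR}.
\end{proof}

Suppose $\lk(U)\ge0$. For $m$ sufficiently divisible, let $h_0,\ldots,h_k$ be a basis of $H^0(X,\cO_X(mP))$. These are regular functions on $U$. Resolve the map $[h_0:\cdots:h_k]$ by a birational $p:Z\to X$, and let $g:Z\to Y$ be its Stein factorization. This is the fibration of (I). We say that $U$ has {\it compact Iitaka fibers} if no component of $p^{-1}(D)$ is horizontal.

\begin{cor}\label{corCpt}
Suppose that $f:U\to G$ is a proper morphism to a semi-abelian variety, that $\lk(U)\ge0$, and that $U$ has compact Iitaka fibers. Then $H^n(U,\cL)\ne0$.
\end{cor}
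\begin{proof}
Let $A_0$ be the pull-back to $Y$ of the coordinate hyperplane corresponding to $h_0$. Then $g^*A_0=\divi(h_0)-\min_j\divi(h_j)\le\divi(h_0)+mp^*P$ on $Z$. The function $h_0$ is regular, hence constant, on the general fibers of $g$. So it comes from $Y$, and assumption (1) of Proposition \ref{propNV} holds with $A=\frac1m(A_0-\divi(h_0))$. Assumption (2) is empty.

The quotient of $G$ by its maximal compact subgroup gives a homomorphism $\ell:G\to\bR^r$ extending $\log|\cdot|$ on $\Gm^r$. It is real linear on the universal cover, hence pluriharmonic. By Lemma \ref{lemLab} there is $s\in\bR^r$ with $\langle s,v_{E_i}\rangle\ne0$ for all $i$. Put $\theta=2\partial\langle s,\ell\circ f\rangle$. In the notation of \ref{subsG}, it is locally the sum of $\sum_js_j\,d\log x_j$ and a holomorphic form. So it is logarithmic with residues $\langle s,v_{E_i}\rangle$. It satisfies (3), since pluriharmonic functions are constant on the compact fibers.

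Therefore $\mathbb H^n(X,\cK_{t\theta})\ne0$ for all $t$. For small $t\ne0$, no residue $a_i+t\langle s,v_{E_i}\rangle$ is an integer. By (\ref{eqComp}), $H^n(U,\cV_t)\neq0$ for the local system $\cV_t$ of $\nabla+t\theta$. By semicontinuity this also holds for $\cV_0=\cL^\vee$, and hence for its conjugate $\cL$.
\end{proof}

\section{Varieties proper over a semi-abelian variety}\label{secAlb}

\subsection{A structure result}
Note that $K_U$ is torsion, since $\omega^q$ has no zeros or poles on $U$. We show that non-compact Iitaka fibers force a birational $\Gm$-action. For finite maps to $G$ this follows from Kawamata's structure theorem in \cite{Kaw81}. The next lemma is a non-compact analog of \cite[Theorem 4.8]{Amb05}.

\begin{lemma}\label{lemCurve}
Let $W$ be a smooth irreducible variety with $K_W$ torsion, and let $h:W\to\Gm$ be a projective surjective morphism. Then $W$ is abundant. If $\lk(W)\le0$, then for some $e\ge1$ there is a unique $\Gm$-action on $W$ with $h(\lambda\cdot x)=\lambda^eh(x)$.
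\end{lemma}

\begin{proof}
Extend $h$ to an snc compactification $\ol W\to\bP^1$, with boundary $h^{-1}\{0,\infty\}$. Let $\eta$ be a multivalued top-form without zeros or poles on $W$, and define $a_E$ using $\eta$. The log canonical divisor is equivalent to $\sum_Ea_EE$, summed over the boundary components. This divisor is supported in fibers, so $\lk_\sigma(W)\le1$. The lemma is therefore clear if $\lk(W)\ge1$. Assume $\lk(W)\le0$.

Let $W\to C\to\Gm$ be the Stein factorization. By (H), $\lk(C)\le0$. So $C\simeq\Gm$ and $C\to\Gm$ is a power map. We may thus assume that $h$ has connected fibers. For $c\in\{0,\infty\}$, let $\alpha_c$ be the minimum of $a_E/m_E$ over the components $E$ of $h^*[c]=\sum m_EE$. Multiplying $\eta$ by a rational power of $h$, we arrange $\alpha_0=0$. Then $\sum a_EE\ge\alpha_\infty h^*[\infty]$, so $\alpha_\infty\le0$.

{\it Step 1: there is a vector field $\xi$ on $W$ with $\xi(h)=h$.}
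Let $\wt W\to W$ be a connected finite \'etale Galois cover on which $\eta$ is single-valued, with Stein factorization $\wt W\to\wt C\to\Gm$. Let $C^\circ\subset\wt C$ be a dense open subset, \'etale over $\Gm$, above which $\wt W$ is smooth. Put $d=\dim W-1$. Over $C^\circ$ write $\eta=d\log h\wedge\sigma$. The relative form $\sigma$ generates the Hodge line bundle of holomorphic $d$-forms on the fibers. Put
$$\textstyle\varphi(c)=-\log\int_{\wt W_c}|\sigma|^2.$$
By Griffiths' curvature formula \cite[Theorem 5.2]{Gri70}, $\varphi$ is subharmonic, and it is harmonic only if the Gauss-Manin connection preserves this line bundle.

We claim that $\varphi$ is bounded above near every point $c$ of the smooth completion of $C^\circ$. Work on the normalization of $\ol W$ in $\wt W$. The fiber over $c$ has a component $E$ with
$$\ord_E\,\eta\le\ord_E\,d\log h.$$
If $c\in\wt C$, any component will do, since the left side is $0$. If $c$ lies over $0$ or $\infty$, the right side is $-1$. Such an $E$ then exists because $\alpha_0,\alpha_\infty\le0$ and the Galois group acts transitively on the points over $0$, and on those over $\infty$. At a general point of $E$, take coordinates $(x,y_1,\ldots,y_d)$ in which a local parameter at $c$ is a power of $x$. On a fixed polydisc we then have $|\sigma|\ge\text{const}\cdot|dy_1\wedge\cdots\wedge dy_d|$. This proves the claim.

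So $\varphi$ extends to a subharmonic function on a compact curve, and is constant. The Gauss-Manin connection then preserves the Hodge line bundle and is its Chern connection. Since $\sigma$ has constant norm, it is flat. By the theorem of the fixed part \cite[4.1.1]{Del71}, $\sigma$ is the restriction to the fibers of a holomorphic $d$-form $\beta$ on a smooth compactification of $\wt W$. Hence $\eta=d\log h\wedge\beta$ on $\wt W$. As $\eta$ vanishes nowhere, $\beta=\iota_\xi\eta$ for a vector field $\xi$, and $\xi(h)=h$. Averaging $\xi$ over the Galois group gives the vector field on $W$.

{\it Step 2: the action.}
The flow of $\xi$ shows that $h$ is an analytic fiber bundle. Its fiber $F$ has torsion canonical bundle, so it is not uniruled, and $\Aut^0(F)$ is an abelian variety. In particular every morphism $\Gm\to\Aut(F)$ is constant.

The scheme of isomorphisms from $F$ to the fibers of $h$ is an $\Aut(F)$-torsor over $\Gm$ whose connected components are quasi-projective. Such a component is therefore an $\Aut^0(F)$-torsor over a finite \'etale cover of $\Gm$. This torsor has a multisection, hence finite order. So it is induced from a finite subgroup, and becomes trivial on a further finite \'etale cover. Thus the base change of $W$ by $z\mapsto z^e$ is $F\times\Gm$ for some $e\ge1$.

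Since morphisms $\Gm\to\Aut(F)$ are constant, the deck transformations act diagonally on $F\times\Gm$. Hence the translations of the second factor descend to an action $\rho$ on $W$ as required. If $\rho'$ is another one, then $\lambda\mapsto\rho'(\lambda)^{-1}\rho(\lambda)$ is a morphism from $\Gm$ to the automorphism group of each fiber. So $\rho'=\rho$.
\end{proof}

\begin{prop}\label{propStr}
Let $f:U\to G$ be a proper morphism to a semi-abelian variety. Then $\lk(U)\ge0$. Moreover, $U$ has compact Iitaka fibers or contains a dense open subset of the form $\Gm\times B$.
\end{prop}

\begin{proof}
The components of the general non-empty fibers of $f$ are projective with torsion canonical bundle. So $\lk(U)\ge0$ by Remark \ref{rmkH}. Let $d$ be their dimension.

Let $p$ and $g$ be as defined before Corollary \ref{corCpt}. Let $V$ be the part over $U$ of the fiber of $g$ through a very general point, and suppose that $V$ is not compact. By (I), $\lk(V)=0$. Since $V\to G$ is proper, (K) shows that its image is a translate of a non-compact semi-abelian subvariety $H$. Choose a one-dimensional torus $\bT\subset H$. The functions $h_j$ defining $g$ are constant on the connected components of the fibers of $f$. So $V$ contains the strict transform of the fiber component through each of its general points, and $\dim V=\dim H+d$.

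Let $y$ be a very general point of $V$. Let $W'$ be the component through $y$ of the fiber of $V\to G/\bT$, and $W$ the component through $p(y)$ of the fiber of $U\to G/\bT$. The group $G$ has only countably many subtori, and $V$ passes through a very general point. So both fibers are very general. We have $\dim W'=d+1\ge\dim W$, hence $p:W'\to W$ is proper and birational. The variety $W$ is smooth with $K_W$ torsion, and $f$ maps it properly onto a coset of $\bT$. By Lemma \ref{lemCurve} it is abundant. Remark \ref{rmkH} now gives $\lk(W)=\lk(W')\le\lk(V)=0$. So $W$ carries the action of Lemma \ref{lemCurve}.

Let $k\subset\bC(U)$ be the algebraic closure in $\bC(U)$ of the function field of the image of $U\to G/\bT$. The generic fiber $U_k$ is geometrically irreducible over $k$. Trivializing the torsor $G\to G/\bT$ over $k$ gives a morphism $h:U_k\to\mathbb G_{m,k}$. As $W$ is very general, some field isomorphism $\ol k\simeq\bC$ identifies $(U_{\ol k},h)$ with $W$ and its map to the coset. So $U_{\ol k}$ has a unique $\Gm$-action with $h(\lambda\cdot x)=\lambda^eh(x)$. By uniqueness the action is Galois invariant, hence defined over $k$. It spreads out to a non-trivial action on a dense open subset of $U$.

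By Sumihiro's theorem this subset contains a dense invariant affine open subset. After inverting finitely many eigenfunctions, its graded coordinate ring has the form $R_0[z^{\pm1}]$. Take $B=\mathrm{Spec}\,R_0$.
\end{proof}

\subsection{Vanishing of the integral}
An open subset $\Gm\times B$ does not by itself force (\ref{eqPV}) to vanish, because a change of model can create logarithmic poles. Properness lets us avoid all of these at once.

\begin{prop}\label{propVan}
Suppose that $f:U\to G$ is proper and that $U$ contains a dense open subset $\Gm\times B$. Then $\PV\int_X\omega=0$.
\end{prop}
\begin{proof}
Give each prime divisor $E$ on each model the label $b_E=(a_E,v_E)$. It is non-zero by Lemma \ref{lemLab}. Consider the projective snc compactifications $X'$ of dense open subsets of $U$. Divisors meeting the open subset have label $1$. Near any point of $X'$, the form $\omega$ and the functions $x_j$ of \ref{subsG} are units times monomials. So the labels obey the rule of Lemma \ref{lemBl}.

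It follows that $\cZ(X')$ does not depend on $X'$. Indeed, embedded resolution allows us to shrink the open subset using the operations of Lemma \ref{lemBl}. Two snc compactifications of the same variety are joined by blow-ups and blow-downs as in that lemma, by weak factorization \cite[Theorem 0.3.1]{AKMW02}.

Take $X'=\bP^1\times\ol B$, with $\ol B$ an snc compactification of $B$. Restriction to a general $\bP^1$ shows that the labels of $\{0\}\times\ol B$ and $\{\infty\}\times\ol B$ are opposite, say $b$ and $-b$. By (\ref{eqPsi}),
$$\cZ(X)=\cZ(X')=(\bL-1+\psi(b)+\psi(-b))\,\cZ(\ol B)=0.$$
Multiply by $\prod_{i\in S}(\bL^{b_{E_i}}-1)$ to get an identity of Laurent polynomials over $\cM$, and set all $T_j=1$. Since $\prod_{i\in S}(\bL^{a_i}-1)$ is invertible, we obtain $\PV\int_X\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{propStr}, $\lk(U)\ge0$. Since $H^n(U,\cL)=0$, Corollary \ref{corCpt} shows that the Iitaka fibers are not compact. Propositions \ref{propStr} and \ref{propVan} then give the vanishing.
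\end{proof}

\begin{proof}[Proof of Corollary \ref{corVA}]
(a) By Lemma \ref{lemLab} we can choose $s\in\bQ^r$ with all $a_i+\langle s,v_{E_i}\rangle\notin\bZ$. The local system of $x^s\omega$ satisfies $H_c^*=H^*$ by (\ref{eqComp}). As $U$ is affine, its cohomology lies in degree $n$, and so it vanishes if $\chi(U)=0$. By Corollary \ref{corCpt} and Proposition \ref{propStr}, applied to $x^s\omega$, the variety $U$ contains a dense open $\Gm\times B$. Now apply Proposition \ref{propVan} to $\omega$.

(b) Use the labels $(a_i,v_{E_i})$. Specialize $\cZ(X)$ by the Hodge-Deligne polynomial with both variables equal to $t$, so that $\bL\mapsto t^2$. We get a rational function of $t^{1/q}$ and $T$. Since all $v_{E_i}\ne0$, each factor $\psi$ vanishes at $t^{1/q}=1$, and the value there is $\chi(U)\ne0$. So the numerator is a non-zero Laurent polynomial. The integral of $x^s\omega$ corresponds to the substitution $T_j=t^{2s_j}$. As in \cite[4.2]{BSZ24}, for $s$ outside finitely many affine hyperplanes this substitution keeps the denominators non-zero and distinct monomials distinct.
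\end{proof}

\begin{rmk}\label{rmkArr}
Let $X$ be the canonical log resolution of a hyperplane arrangement in $\bP^n$, and $D$ the inverse image of the arrangement. If the cone over the arrangement is not essential, its equations omit a coordinate. Scaling that coordinate preserves all edges, so it lifts to $X$, and Theorem \ref{thmGm} applies with $w=1$. If the cone is essential, $U$ is very affine and Corollary \ref{corVA} applies. Under the dense edge hypothesis of \cite[Theorem 1.2]{BSZ24}, the complement of $\divi(\omega)$ has Euler characteristic $\chi(U)$, as noted in the proof given there. So that theorem follows. Since $\chi(U)\ne0$ for indecomposable cones, \cite[Theorem 1.4]{BSZ24} follows from part (b).
\end{rmk}

\section{Surfaces}\label{secSurf}

In this section $n=2$. We prove the following stronger form of Theorem \ref{thmSurf}.

\begin{theorem}\label{thmSurf2}
If $c(\omega)=0$, then $\PV\int_X\omega=0$.
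\end{theorem}

Let $X\to X_0$ be a birational morphism to a smooth projective surface on which $\divi(\omega)$ has snc support. It is a composition of point blow-ups, and every curve involved appears on $X$. So no label is zero, and Lemma \ref{lemBl} gives
\be\label{eqDown}\textstyle\PV\int_X\omega=\PV\int_{X_0}\omega.\ee

\begin{lemma}\label{lemSing}
Let $X\to\Sigma$ be a birational morphism to a normal projective surface. If $\Gm$ acts on $\Sigma$ and rescales $\omega$ with non-zero weight, then $\PV\int_X\omega=0$.
\end{lemma}
\begin{proof}
The action lifts to the minimal resolution of $\Sigma$, which is dominated by $X$. A point of the resolution where the support of $\divi(\omega)$ is not snc is a fixed point. The map from $X$ is not an isomorphism over it, so it factors through the blow-up of this point. After finitely many such blow-ups we reach an equivariant $X_0$ as in (\ref{eqDown}). Apply Theorem \ref{thmGm}.
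\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSurf2}]
We use the minimal model program and the abundance theorem for log surfaces, see \cite{KM98, Fuj12}.

{\it Step 1.} There are a birational morphism $\pi:X\to\Sigma$ and a Mori fiber space $g:\Sigma\to B$ such that, with $\Delta=\pi_*D$:
\begin{enumerate}[(i)]
\item $\Sigma$ is klt and $(\Sigma,\Delta)$ is log canonical;
\item $-K_\Sigma$ is $g$-ample and $-(K_\Sigma+\Delta)$ is $g$-nef;
\item $K_X+D\ge\pi^*(K_\Sigma+\Delta)$.
\end{enumerate}
Run the $(K_X+D)$-MMP. If it ends with a Mori fiber space, we are done. Otherwise it gives $\pi_1:X\to\Sigma_1$ with $\Sigma_1$ klt, where $K_{\Sigma_1}+\Delta_1$ is the pull-back of an ample $\bQ$-divisor by a contraction $\Sigma_1\to Y$.

Suppose no component of $\Delta_1$ dominates $Y$. Then $K_{\Sigma_1}+(1-\varepsilon)\Delta_1$ is equivalent to an effective divisor for small $\varepsilon>0$. The same holds for $K_X+(1-\varepsilon)D$, because $K_X+D-\pi_1^*(K_{\Sigma_1}+\Delta_1)$ has a positive coefficient along every exceptional curve. This contradicts Corollary \ref{corEff}.

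So $\Delta_1$ dominates $Y$, and $K_{\Sigma_1}$ is not pseudo-effective over $Y$. The $K_{\Sigma_1}$-MMP over $Y$ ends with a Mori fiber space. Its steps are crepant for $K_{\Sigma_1}+\Delta_1$, so (i)--(iii) hold.

{\it Step 2.} For every affine open $B'\subset B$ there is a vector field $\xi$ on $g^{-1}(B')$, tangent to $\Delta$, with $\mathrm{Lie}_\xi\,\omega=\omega$.

Write the equality $c(\omega)=0$ in the \v Cech complex of an affine cover of $X$. We get sections $\xi_\alpha$ of $\cK^1$ and a cocycle $(\nu_{\alpha\beta})$ of $\cK^0=\cN$ with
$$\nabla\xi_\alpha=1,\qquad\xi_\beta-\xi_\alpha=\nabla\nu_{\alpha\beta}.$$
The divisor $M=\pi^*(-2K_\Sigma-\Delta)$ is nef and big over $B$ by (ii). Its fractional part is $\pi$-exceptional, and has snc support because $\Sigma$ has rational singularities. Let $X'\subset X$ be the inverse image of $B'$. Relative Kawamata-Viehweg vanishing gives $H^1(X',K_X+\lceil M\rceil)=0$. By (iii),
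$$K_X+M\ge(K_X-\pi^*K_\Sigma)-(K_X+D),$$
with equality away from the exceptional curves. The coefficients of $K_X-\pi^*K_\Sigma$ are $>-1$. Hence $\cO_X(K_X+\lceil M\rceil)=\cN(R)$ with $R$ effective and exceptional. So over $X'$ we can write $\nu_{\alpha\beta}=\nu_\beta-\nu_\alpha$, with $\nu_\alpha$ sections of $\cN(R)$. Away from the exceptional curves, the $\xi_\alpha-\nabla\nu_\alpha$ glue to a vector field with the required properties. It extends to $g^{-1}(B')$ by normality.

{\it Step 3.} Suppose $B$ is a point. Then $-K_\Sigma$ is ample, so the automorphisms of $\Sigma$ preserving $\divi(\omega)$ form a linear algebraic group. This group acts on $\omega^q$ through a character, whose differential is non-zero by Step 2. So the character is non-trivial on some subgroup $\Gm$, and Lemma \ref{lemSing} applies.

{\it Step 4.} Suppose $B$ is a curve, and let $F\simeq\bP^1$ be a general fiber of $X\to B$. Then $D\cdot F\le2$ by (ii), and $\sum_i(a_i-1)E_i\cdot F=-2$. An irreducible bisection in $D$ would have $a_i=0$. So the horizontal part of $D$ is either one section with $a_i=-1$, or two sections with $a_i=\pm w$, where $w\neq0$.

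In the first case, contract $X$ to a $\bP^1$-bundle $X_0$ over $B$. There $\divi(\omega)$ is supported on the section and on some fibers. So $\cZ(X_0)$ is a multiple of $\bL+\psi(-1)=0$, and we conclude by (\ref{eqDown}).

In the second case, let $H_\pm\subset\Sigma$ be the two sections. We claim that they are disjoint. Suppose they meet at $x$. Write the germ $(\Sigma,x)$ as $(\bC^2,0)/\Gamma$, with $\Gamma$ finite and acting freely off the origin. By (i), the inverse image of $\Delta$ is a node $y_+y_-=0$, where $\{y_\pm=0\}$ is the inverse image of $H_\pm$. Both branches map to $B$ with degree $|\Gamma|$. Take $\xi$ as in Step 2 with $g(x)\in B'$. Upstairs we have
$$\xi=\mu_+\,y_+\partial_{y_+}+\mu_-\,y_-\partial_{y_-},\qquad\omega=\text{unit}\cdot y_+^{w}y_-^{-w}\,d\log y_+\wedge d\log y_-,$$
with $\mu_\pm$ holomorphic. Let $t$ be a local parameter at $g(x)$. The function $\xi(t)$ comes from $B$, since $g_*\cO_\Sigma=\cO_B$. Restricting to the two branches, we see that the value of $\xi(t)/t$ at $t=0$ equals both $|\Gamma|\mu_+(0)$ and $|\Gamma|\mu_-(0)$. The divergence of $\xi$ at the origin is therefore $w(\mu_+(0)-\mu_-(0))=0$, and not $1$. This proves the claim.

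Write $\bC(\Sigma)=\bC(B)(z)$, where the horizontal part of $\divi(z)$ is $H_+-H_-$. Then $\omega=z^w\,d\log z\wedge\eta$ for a multivalued $1$-form $\eta$ on $B$. So the birational action $z\mapsto\lambda z$ rescales $\omega$ with weight $w$.

It remains to see that this action is regular on $\Sigma$. The fibers of $g$ are irreducible. So over a small open $B'$ with local parameter $t$, some function $z^mt^l$ with $m>0$ has divisor $m(H_+-H_-)$. By the claim it is a morphism to $\bP^1$, non-constant on every fiber. Thus $g^{-1}(B')$ is finite over $B'\times\bP^1$, and is its normalization in $\bC(B)(z)$. Hence the action is regular, and Lemma \ref{lemSing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSurf}]
Combine Lemma \ref{lemR} with Theorem \ref{thmSurf2}.
\end{proof}

\end{document}
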